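\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cyc}{\mathrm{CycSp}^{\mathrm{gen}}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\triv}{\mathrm{triv}}
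\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

\title[Uniqueness of the cyclotomic structure on THH]{Uniqueness of the cyclotomic structure on topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the functors from ring spectra to genuine cyclotomic spectra that have underlying spectrum $\THH(A)$ and preserve the sphere. There are exactly three: the usual one, its composite with $A\mapsto A^{\op}$, and the one with trivial circle action. In the first two cases, a comparison that respects the sphere is unique after $p$-completion, is ambiguous by exactly $\widehat{\bZ}/\bZ$ integrally, and is automatically symmetric monoidal.
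\end{abstract}
\maketitle

\section{Introduction}
Topological cyclic homology is computed from the cyclotomic structure on topological Hochschild homology, and this structure has been built in several ways. The construction of B\"okstedt, Hsiang and Madsen~\cite{BHM93} uses B\"okstedt's homotopy colimit model. The construction of Angeltveit et al.~\cite{ABG18} uses the cyclic bar construction and the norm of~\cite{HHR}. Dotto, Malkiewich, Patchkoria, Sagave and Woo~\cite{DMPSW} joined the two by an explicit chain of cyclotomic equivalences, passing through a third construction that receives maps from both.

An argument of this kind treats two constructions at a time. It leaves open whether another construction could give a different answer, and whether two comparisons must agree. We settle both questions.

Let $\cA$ be either the $\infty$-category of associative ring spectra or its full subcategory of connective ones. All results hold for both choices. We write $\THH\colon\cA\to\Cyc$ for the functor to genuine cyclotomic spectra given by the cyclic bar construction.

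\begin{definition}
A \emph{model} is a functor $T\colon\cA\to\Cyc$ whose underlying functor to spectra is equivalent to that of $\THH$, together with an equivalence of cyclotomic spectra $\bS\simeq T(\bS)$, called its \emph{unit}. A transformation of models is \emph{unital} if it is equipped with a homotopy identifying the units.
\end{definition}

The equivalence of underlying spectra is not required to respect the circle action. Under it, the Connes operator of $T(\bQ[x])$ sends $x$ to $n\,dx$ for an integer $n$, which we call the \emph{degree} of $T$. We show in Section~\ref{sec:actions} that $n$ is well defined. Our first main result classifies the models.

\begin{theorem}\label{thm:main}
Every model $T$ has degree $1$, $-1$ or $0$. In these three cases there is a unital natural equivalence of genuine cyclotomic spectra
\[ T(A)\simeq\THH(A),\qquad T(A)\simeq\THH(A^{\op}),\qquad T(A)\simeq\THH(A)^{\triv}, \]
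respectively.
\end{theorem}

Here $E^{\triv}$ is the tensor of a spectrum $E$ with the cyclotomic sphere. All three cases occur. The condition on $T(\bS)$ cannot be omitted, as one sees by tensoring $\THH$ with a sphere whose Frobenius maps are zero.

One might expect the space of comparisons to be contractible. This is true at each prime and false integrally.

\begin{theorem}\label{thm:ambiguity}
Let $T$ and $T'$ be models of the same nonzero degree.
\begin{enumerate}[(i)]
\item The space of unital natural equivalences $T\to T'$ is equivalent to the discrete set $\widehat{\bZ}/\bZ$.
\item For every prime $p$, the space of unital natural transformations between the $p$-completions of $T$ and $T'$ is contractible.
\end{enumerate}
\end{theorem}

Multiplicative structures add no further choices.

\begin{theorem}\label{thm:mult}
Let $T,T'\colon\cA\to\Cyc$ be lax symmetric monoidal functors whose underlying functors to spectra are equivalent to $\THH$, ignoring the monoidal structures. Then $T$ and $T'$ are symmetric monoidal, and their unit maps make them models. If they have the same nonzero degree, then the forgetful map from the space of symmetric monoidal transformations $T\to T'$ to the space of unital transformations is an equivalence. In particular, $T\simeq T'$ as symmetric monoidal functors.
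\end{theorem}

We now relate these results to earlier work. The underlying spectrum of B\"okstedt's construction was identified by Shipley~\cite{Shi00}, with a correction in~\cite{PS16}, and its value on the sphere is identified in~\cite{HM97}. It is therefore a model. It has degree one because the underlying spectra can be compared compatibly with the circle actions; see \cite[Section 3]{DMPSW} or \cite[Theorem III.6.1]{NS18}. So Theorem~\ref{thm:main} contains the main theorem of~\cite{DMPSW} as a statement about $\infty$-categories, and proves it without exhibiting a point-set cyclotomic map. Theorems~\ref{thm:ambiguity} and~\ref{thm:mult} show that the chain of~\cite{DMPSW} agrees $p$-adically with every other unital comparison. They also show that it is multiplicative in a unique way, for any lax symmetric monoidal structures on its two ends with the given units.

Nikolaus and Scholze~\cite{NS18} compare their own construction with B\"okstedt's. They also prove that the Tate diagonal is the unique lax symmetric monoidal transformation of its kind, and they characterize the Frobenius on $\THH$ of an $E_\infty$-ring in terms of it. Malkiewich~\cite{Mal17} proves a point-set rigidity theorem for smash powers and geometric fixed points. These results concern the ingredients of particular constructions, whereas a model need not come from a cyclic object or a diagonal map.

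The work closest to our method is that of Ramzi~\cite{Ram25}. He shows that the endomorphism spectrum of $\THH$, as a functor on stable $\infty$-categories, is the group ring $\bS[\bT]$ of the circle, a result found independently by Efimov. He also studies natural Frobenius maps by evaluating on free algebras. His argument uses the Dundas--McCarthy theorem, and he notes that he cannot treat $\THH$ as a functor on ring spectra. We need exactly that case and prove it in Theorem~\ref{thm:end}. Its algebraic precursor is Wahl's computation of the formal operations on the Hochschild complex of unital $A_\infty$-algebras~\cite{Wah16}.

In outline, the proof of Theorem~\ref{thm:main} runs as follows. The cyclic bar construction expresses transformations out of $\THH$ in terms of the values of the target on free ring spectra. A cross-effect argument going back to Pirashvili~\cite{Pir88} shows that each simplicial level sees only finitely many weights. This gives
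\[ \Nat(\THH,\THH)\simeq\bS[\bT]\qquad\text{and}\qquad\Nat(\THH,\THH^{tC_p})\simeq\bS[\bT]_p, \]
and it reduces questions about arbitrary ring spectra to connective ones. The first equivalence turns a circle action on $\THH$ into a map $B\bT\to BGL_1\bS[\bT]$. We classify the relevant maps by their degree, using the Segal conjecture and the Tate orbit lemma. The second equivalence then restricts the degree and determines the Frobenius maps.

\subsection{Topological cyclic homology}
Write $\TC(Y;p)$ for the homotopy limit of the derived fixed points $Y^{C_{p^n}}$ along the maps $F$ and $R$.

\begin{corollary}\label{cor:TC}
If $T$ is a model of degree one, there are natural equivalences $\TC(T(A);p)\simeq\TC(\THH(A);p)$, and similarly for integral $\TC$. After $p$-completion they do not depend on the choice of unital comparison.
\end{corollary}

\subsection{Organization}
Section~\ref{sec:prelim} recalls cyclotomic spectra and describes $\THH$ of a free ring spectrum. Section~\ref{sec:nat} computes natural transformations out of $\THH$, and Section~\ref{sec:actions} classifies circle actions. Theorems~\ref{thm:main} and~\ref{thm:ambiguity} are proved in Section~\ref{sec:cyc}, and Theorem~\ref{thm:mult} in Section~\ref{sec:mult}.

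\subsection{Notation and conventions}
We work with $\infty$-categories. We write $\cA=\mathrm{Alg}(\cS)$, where $\cS$ is $\Sp$ or $\Sp_{\geq0}$. A $G$-action on a spectrum means a functor from $BG$, and $\Sp^G$ denotes genuine $G$-spectra. A subscript $p$ on a spectrum denotes $p$-completion.

We write $\Nat(P,P')$ for the spectrum of natural transformations between the underlying spectrum-valued functors. We write $\Nat_G$ and $\Nat_{\cyc}$ for the genuine equivariant and cyclotomic versions. The source $P$ will always preserve filtered colimits. It is then left Kan extended from compact objects, so these spectra are small and may be computed on any full subcategory containing the compact objects. The functor $P_1\boxtimes\dots\boxtimes P_k$ sends $(A_1,\dots,A_k)$ to $P_1(A_1)\otimes\dots\otimes P_k(A_k)$.

Finally, $R=\bS[\bT]$ is the group ring of the circle, a commutative ring spectrum. Its augmentation ideal is $\overline R\simeq S^1$, with generator $d\in\pi_1R$.

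\section{Cyclotomic spectra and free ring spectra}\label{sec:prelim}
This section collects the facts about cyclotomic spectra that we use, and describes the genuine equivariant homotopy type of $\THH$ of a free ring spectrum.

\subsection{Cyclotomic spectra}
Let $\Sp^{\bT}_{\cF}$ be the $\infty$-category of genuine $\bT$-spectra localized at the family $\cF$ of finite subgroups. The multiplicative monoid of positive integers acts on it by the geometric fixed point functors $\Phi^{C_r}$, and $\Cyc$ is the $\infty$-category of homotopy fixed points of this action \cite{BG16}, \cite[Definition II.3.3]{NS18}. By~\cite{BG16} it is the homotopy theory of the cyclotomic spectra of~\cite{BM15}. It is stable and presentably symmetric monoidal. The forgetful functor to spectra is conservative, symmetric monoidal and preserves colimits. In particular, every model preserves filtered colimits. The functor $\THH\colon\cA\to\Cyc$ is provided by \cite[Proposition 1.3 and Theorem 1.5]{ABG18}.

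A genuine cyclotomic spectrum $Y$ has Frobenius maps $\varphi_p\colon Y\simeq\Phi^{C_p}Y\to Y^{tC_p}$. They are $\bT$-equivariant for the identification $\bT/C_p\cong\bT$. By \cite[Theorem II.3.8]{NS18}, bounded below genuine cyclotomic spectra are equivalent to bounded below spectra with a $\bT$-action and such maps. So for functors $P,P'$ with bounded below values there is a fiber sequence \cite[Proposition II.1.5]{NS18}
\begin{equation}\label{eq:NS}
\Nat_{\cyc}(P,P')\longrightarrow\Nat(P,P')^{h\bT}\xrightarrow{(\alpha_p-\beta_p)}\prod_p\Nat(P,(P')^{tC_p})^{h\bT},
\end{equation}
where $\alpha_p(f)=\varphi_p\circ f$ and $\beta_p(f)=f^{tC_p}\circ\varphi_p$.

We use the Segal conjecture for cyclic $p$-groups \cite{Car84}: the map $\bS\to\bS^{tC_p}$ is a $p$-completion, and the maps $\bS^{C_{p^k}}\to\bS^{hC_{p^k}}$ are $p$-adic equivalences. It has the following well-known consequence.

\begin{lemma}\label{lem:conn}
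The spectrum $\map(B\bT_+,\bS_p)$ is connective.
\end{lemma}
\begin{proof}
Since $BC_{p^\infty}\to B\bT$ is a mod $p$ homology equivalence, this spectrum is $\lim_k(\bS_p)^{hC_{p^k}}$. By the Segal conjecture the terms are connective, and their groups $\pi_0$ are finitely generated $\bZ_p$-modules. Hence there is no $\lim^1$ term in degree $-1$.
\end{proof}

\subsection{Free ring spectra}
Let $\bS\langle X\rangle$ be the free associative ring spectrum on $X$. Let $N^{C_m}\colon\Sp\to\Sp^{C_m}$ be the norm, given on cofibrant orthogonal spectra by the $m$-fold smash power. Put $W_0(X)=\bS$ and $W_m(X)=\bT_+\wedge_{C_m}N^{C_m}X$ for $m\geq1$. The decomposition in the next lemma is standard.

\begin{lemma}\label{lem:free}
There is a natural equivalence $\THH(\bS\langle X\rangle)\simeq\bigoplus_{m\geq0}W_m(X)$ in $\Sp^{\bT}_{\cF}$. For $m,r\geq1$ and $g=\gcd(m,r)$, there is a natural cofiber sequence in $\Sp^{C_r}$
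\[ V_m(X)\to W_m(X)\to\Sigma V_m(X),\qquad V_m(X)=\Ind_{C_g}^{C_r}N^{C_g}(X^{\otimes m/g}). \]
In particular, $W_m\colon\Sp\to\Sp^{C_r}$ is $m$-excisive and takes finite spectra to compact objects.
\end{lemma}
\begin{proof}
Let $X$ be a cofibrant orthogonal spectrum, so that $\bigvee_mX^{\wedge m}$ is a cofibrant ring spectrum. Its cyclic bar construction splits by weight. For $m\geq1$ the weight $m$ summand is $\Lambda[m-1]_+\wedge_{C_m}X^{\wedge m}$, where $\Lambda[m-1]$ is the representable cyclic set. Its realization is $\bT\times\Delta^{m-1}$, with $C_m$ translating $\bT$ and permuting the vertices cyclically \cite[Section 7.2]{HM97}. Contracting the simplex to its barycenter gives the decomposition.

Let $l=\mathrm{lcm}(m,r)$. The cofiber sequence $(C_l)_+\to\bT_+\to\Sigma(C_l)_+$ is equivariant for $C_r\times C_m$. Apply $-\wedge_{C_m}X^{\wedge m}$. Since $C_l=C_rC_m$ and $C_r\cap C_m=C_g$, the double coset formula identifies the first term with $V_m(X)$.

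The geometric fixed points of $N^{C_g}(X^{\otimes m/g})$ are tensor powers of $X$ of exponent at most $m$. Geometric fixed point functors are exact and jointly conservative, so $V_m$ is $m$-excisive. The norm is symmetric monoidal, so it preserves dualizable objects, which are the compact ones.
\end{proof}

\section{Natural transformations out of \texorpdfstring{$\THH$}{THH}}\label{sec:nat}
Here we compute transformations from $\THH$ to functors built from it. We allow several variables, since these are needed for Theorem~\ref{thm:mult}. The basic tool is the equivalence
\begin{equation}\label{eq:adj}
\Nat(P\circ U,Q)\simeq\Nat(P,Q\circ L),
\end{equation}
which holds whenever $L$ is left adjoint to $U$.

\subsection{Tensor powers}
We begin with functors on $\cS$. Part (i) below is a form of Pirashvili's vanishing lemma~\cite{Pir88}.

\begin{lemma}\label{lem:powers}
Let $n\geq1$.
\begin{enumerate}[(i)]
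\item If $Q\colon\cS^{n+1}\to\Sp$ vanishes whenever one of its variables is zero, then $\Nat(X^{\otimes n},Q(X,\dots,X))=0$.
\item If $Q\colon\Sp\to\Sp$ is $m$-excisive for some $m$, then $\Nat(X^{\otimes n},Q)$ is unchanged by restriction to $\Sp_{\geq0}$.
\item Let $E$ be a spectrum. Then $\Nat(X^{\otimes n},E\otimes X^{\otimes m})=0$ for $0\leq m<n$, and the permutations give an equivalence $E\otimes\bS[\Sigma_n]\simeq\Nat(X^{\otimes n},E\otimes X^{\otimes n})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The diagonal of $\cS$ is both left and right adjoint to the direct sum. Likewise, forgetting a variable is both left and right adjoint to inserting $0$. By~\eqref{eq:adj}, it follows that $\Nat(P,Q)=0$ if one of the two functors is independent of some variable and the other vanishes when that variable is zero.

In (i), the spectrum in question is $\Nat((X_0\oplus\dots\oplus X_n)^{\otimes n},Q)$. Each summand of the source omits one of the $n+1$ variables, so it vanishes.

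For (ii), we may assume $m\geq n$ and work with finite spectra. Let $\cC_a$ be the $\infty$-category of $(-a)$-connective finite spectra. Goodwillie's construction~\cite{Goo03}
\[ (T_mF)(X)=\lim_{\emptyset\neq U\subseteq\{0,\dots,m\}}F(X*U) \]
only evaluates $F$ on finite sums of copies of $\Sigma X$. It therefore takes $m$-excisive functors on $\cC_{a-1}$ to $m$-excisive functors on $\cC_a$. The natural map $F\to T_mF$ is an equivalence for $m$-excisive $F$, so $T_m$ is inverse to restriction. Now pass to the union of the $\cC_a$.

For (iii), we may assume $\cS=\Sp$ by (ii). The spectrum in question is
\[ \Nat\bigl(X_1\otimes\dots\otimes X_n,\ E\otimes(X_1\oplus\dots\oplus X_n)^{\otimes m}\bigr). \]
Summands of the target that omit a variable contribute zero. Other summands occur only if $m=n$, one for each permutation. Each contributes $E$, because evaluation at $\bS$ identifies exact functors from finite spectra to $\Sp$ with $\Sp$.
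\end{proof}

The functor $G$ in the next proposition need not preserve infinite sums. This is what allows us to treat Tate constructions.

\begin{proposition}\label{prop:finite}
Let $k\geq0$ and $r\geq1$, and let $G\colon\Sp^{C_r}\to\Sp$ be exact.
\begin{enumerate}[(i)]
\item The spectrum $\Nat(\THH^{\boxtimes k},G\circ\THH^{\boxtimes k})$ is unchanged by restriction from all ring spectra to connective ones.
\item This spectrum is zero if $G$ vanishes on compact objects.
\end{enumerate}
\end{proposition}
\begin{proof}
First let $k=1$. As $\THH(A)$ is the realization of $[q]\mapsto A^{\otimes(q+1)}$, it is enough to prove both claims with source $A^{\otimes n}$ for $n\geq1$. The free--forgetful adjunction and Lemma~\ref{lem:free} give
\[ \Nat(A^{\otimes n},G\circ\THH)\simeq\Nat\Bigl(X^{\otimes n},G\Bigl(\bigoplus\nolimits_{m\geq0}W_m(X)\Bigr)\Bigr). \]
If $m>nr$ and $g=\gcd(m,r)$, then $m/g>n$. Hence $G(\bigoplus_{m>nr}V_m(X))$ is the diagonal of the functor
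\[ (X_0,\dots,X_n)\longmapsto G\Bigl(\bigoplus_{m>nr}\Ind_{C_g}^{C_r}N^{C_g}\bigl(X_0^{\otimes(m/g-n)}\otimes X_1\otimes\dots\otimes X_n\bigr)\Bigr), \]
which vanishes whenever a variable is zero. By Lemma~\ref{lem:powers}(i) and the cofiber sequence of Lemma~\ref{lem:free}, the weights $m>nr$ contribute nothing. Thus
\begin{equation}\label{eq:finite}
\Nat(A^{\otimes n},G\circ\THH)\simeq\bigoplus_{m\leq nr}\Nat(X^{\otimes n},G\circ W_m).
\end{equation}
The functor $G\circ W_m$ is $m$-excisive, so (i) follows from Lemma~\ref{lem:powers}(ii). The right side may be computed on finite $X$, where $W_m(X)$ is compact. This gives (ii).

For $k>1$, use the sources $A_1^{\otimes n_1}\otimes\dots\otimes A_k^{\otimes n_k}$. With the other variables fixed, the target is an exact functor of $\THH(A_i)$. So we can discard the weights above $n_ir$ one variable at a time. What remains is a finite sum of targets $G(W_{m_1}(X_1)\otimes\dots\otimes W_{m_k}(X_k))$. These are excisive of finite degree in each variable, and the argument of $G$ is compact when all $X_i$ are finite. We conclude as before. The case $k=0$ is trivial.
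\end{proof}

\begin{corollary}\label{cor:frob}
\begin{enumerate}[(i)]
\item The map $\varphi_p\colon\THH^{\boxtimes k}\to(\THH^{\boxtimes k})^{tC_p}$ becomes a $p$-completion after applying $\Nat(\THH^{\boxtimes k},-)$.
\item The map $\varphi_p\colon\THH^{\triv}\to(\THH^{\triv})^{tC_p}$ becomes a $p$-completion after applying $\Nat(\THH,-)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The map $\Phi^{C_p}Y\to Y^{tC_p}$ is a $p$-completion for $Y=\bS$ by the Segal conjecture, and both sides vanish for $Y=(C_p)_+$. So it is a $p$-completion for every compact $Y\in\Sp^{C_p}$. To get (i), apply Proposition~\ref{prop:finite}(ii) to the mod $p$ reduction of its cofiber and to $Y\mapsto\map(\bS[1/p],Y^{tC_p})$. For (ii), take $r=1$ and argue in the same way with $Y\to Y^{tC_p}$ for the trivial action.
\end{proof}

\subsection{Endomorphisms}
The circle action gives a ring map $R\to\Nat(\THH,\THH)$.

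\begin{theorem}\label{thm:end}
For every spectrum $E$ and every $k\geq0$, the circle actions induce an equivalence
\[ E\otimes R^{\otimes k}\longrightarrow\Nat(\THH^{\boxtimes k},E\otimes\THH^{\boxtimes k}). \]
In particular, the endomorphism ring of the functor $\THH\colon\cA\to\Sp$ is $\bS[\bT]$.
\end{theorem}
\begin{proof}
Since $E$ is arbitrary, we can treat one variable at a time and assume $k=1$. The target is the totalization of $[q]\mapsto\Nat(A^{\otimes(q+1)},E\otimes\THH)$.

Apply~\eqref{eq:finite} with $r=1$. The weights $m<n$ contribute zero by Lemma~\ref{lem:powers}(iii). Since $\bT$ is a finite free $C_n$-complex, the same lemma evaluates the weight $n$ term, and we get
\[ \Nat(A^{\otimes n},E\otimes\THH)\simeq E\otimes\bS[\bT\times_{C_n}\Sigma_n]. \]
For an ordering $\sigma$ of the $n$ factors, let $\tau_\sigma\colon A^{\otimes n}\to A\to\THH(A)$ be multiplication in that order followed by the inclusion of the $0$-simplices. The two face maps $A^{\otimes2}\to A$ become naturally homotopic in $\THH(A)$. Hence the homotopy class of $\tau_\sigma$ depends only on the cyclic order defined by $\sigma$. Under the displayed equivalence for $E=\bS$, it is the class of $(1,\sigma)$. So postcomposition with the circle action gives an isomorphism
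\[ \pi_*\Nat(A^{\otimes(q+1)},E\otimes\THH)\cong\pi_*(E\otimes R)\otimes C^q, \]
where $C^q$ is the free abelian group on the cyclic orders of $\{0,\dots,q\}$. The cofaces act by precomposition, so they act on the factor $C^q$ alone.

Write a cyclic order as a word $(0,\sigma_1,\dots,\sigma_q,q+1)$, where the last letter is a second name for $0$. For $0\leq i\leq q+1$, the coface $d^i$ increases all letters above $i$ by one and replaces $i$ by $i,i+1$. Divide a word into its maximal blocks of the form $(i,i+1,\dots,j)$. Collapsing each block to one letter gives a word that we call its pattern. A coface lengthens one block and preserves the pattern. So the complex $(C^*,\sum(-1)^id^i)$ is a direct sum indexed by patterns.

Let $B$ be the complex with one generator $e_b$ in each degree $b\geq1$, with $\delta e_b=e_{b+1}$ for odd $b$ and $\delta e_b=0$ for even $b$. It is contractible. A word with a given pattern of $l$ letters is determined by its block lengths $b_1,\dots,b_l\geq1$, listed in increasing order of their letters, and $q+2=\sum b_i$. If $l\geq2$, the corresponding summand is $B^{\otimes l}$ with degrees lowered by two, so it is contractible. If $l=1$, the summand is spanned by the $e_b$ with $b\geq2$, and is chain homotopy equivalent to $\bZ$ in degree $q=0$.

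Thus the spectral sequence of the totalization is concentrated on the zero line at $E_2$, where it is $\pi_*(E\otimes R)$. It converges completely, and the map from $E\otimes R$ induces the identity on this line.
\end{proof}

We record two consequences. First, evaluation at $A_1=\dots=A_k=\bS$ is the augmentation $R^{\otimes k}\to\bS$, which is an isomorphism on $\pi_0$. Hence an endomorphism of $\THH^{\boxtimes k}$ is an equivalence as soon as it is one at $(\bS,\dots,\bS)$.

Second, $\bT$ is abelian, so each of the $k$ circle actions commutes coherently with the diagonal one. The equivalence $R^{\otimes k}\simeq\Nat(\THH^{\boxtimes k},\THH^{\boxtimes k})$ is therefore $\bT$-equivariant, for the trivial action on the left and the conjugation action on the right. The same holds for $R\simeq\Nat(\THH^{\triv},\THH^{\triv})$.

\section{Circle actions}\label{sec:actions}
We now classify the circle actions on the functor $\THH\colon\cA\to\Sp$ that are trivial on $\THH(\bS)$. Let $[n]\colon\bT\to\bT$ be the $n$-th power map. Then $[n]^*\THH$ denotes $\THH$ with its usual action pulled back along $[n]$.

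By Theorem~\ref{thm:end}, the functor $\Nat(\THH,-)$ identifies the thick subcategory generated by $\THH$ with the perfect $R$-modules. Evaluation at $\bS$ corresponds to $-\otimes_R\bS$. So the actions in question correspond to the following objects.

\begin{definition}
A \emph{twist} over $R$ is a free $R$-module $L$ of rank one with an $R$-linear $\bT$-action, such that the action on $L\otimes_R\bS$ is trivial. The action gives a map $\bT\to GL_1R$, and so a class in $\pi_1R=\bZ\{d\}\oplus\bZ/2$. The coefficient of $d$ is the \emph{degree} of $L$. Twists over $R_p$, with degrees in $\bZ_p$, are defined in the same way.
\end{definition}

As $R$ is commutative, the degree does not depend on the generator of $L$, and twists form a group under $\otimes_R$. The degree is additive, and $[n]^*$ multiplies it by $n$. The twist $M_n=\Nat(\THH,[n]^*\THH)$ has degree $n$. For a model $T$, the degree of the twist $\Nat(\THH,T)$ is the degree described in the introduction.

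The first step is a consequence of the algebraic form of the Segal conjecture. Cohomology has coefficients in $\bF_p$, and $\Ext$ is taken over the Steenrod algebra.

\begin{lemma}\label{lem:sphere}
Let $Q$ be a spectrum with $C_p$-action whose underlying spectrum is $\bS_p$. If $H^*(Q_{hC_p})\cong H^*(BC_p)$ as modules over the Steenrod algebra, then the action is trivial.
\end{lemma}
\begin{proof}
Let $P=H^*(BC_p)$, and let $\widehat P$ be obtained from $P$ by inverting a generator of degree two. The theorem of Lin and Gunawardena \cite{LDMA80,AGM85} says that the nonzero map $\Sigma\widehat P\to\bF_p$ is linear over the Steenrod algebra and induces an isomorphism on $\Ext^{*,*}(-,\bF_p)$. Composing this map with the multiplication of $\widehat P$ gives an exact sequence
\[ 0\to\Sigma P\to\Sigma\widehat P\to P^\vee\to0, \]
where $P^\vee$ is the graded dual. Both $\Ext^{s-1,t}(\Sigma P,\bF_p)$ and $\Ext^{s,t}(\Sigma\widehat P,\bF_p)$ vanish for $t<s$. Hence so does $\Ext^{s,t}(P^\vee,\bF_p)\cong\Ext^{s,t}(\bF_p,P)$.

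We lift the generator of $H^0(Q_{hC_p})$ through the Adams tower under $\bS$, whose limit is $\bS_p$. The obstructions lie in the groups $\Ext^{s,s-1}(\bF_p,P)=0$. More precisely, a lift to one stage extends to the next after being changed at its last step only. So we obtain a compatible system of lifts, and hence a map $Q_{hC_p}\to\bS_p$ that is nonzero on $H^0$. Its adjoint $Q\to\bS_p$ is an equivariant equivalence.
\end{proof}

\begin{lemma}\label{lem:Cp}
A twist $L$ of degree zero over $R_p$ is trivial when restricted to $C_p\subset\bT$.
\end{lemma}
\begin{proof}
Let $\bT'$ be the circle that acts on $L$ through the module structure. The augmentation $\varepsilon\colon L\to L\otimes_{R_p}\bS_p\simeq\bS_p$ is equivariant for $\bT\times\bT'$, acting trivially on the target. Let $e\colon\bS_p\to Q$ be the map to its cofiber. The underlying spectrum of $Q$ is $\Sigma^2\bS_p$. So $H^*(Q_{h(\bT\times\bT')})$ is free over $H^*(B\bT\times B\bT')=\bF_p[t,t']$ on a class $U$ of degree two.

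Write $e^*U=at+bt'$. Since $L_{h\bT'}\simeq\bS_p$, we have $b\neq0$. Up to sign, $a$ is the differential on $H^1(L)$ in the spectral sequence for $L_{h\bT}$. This differential is dual to the Connes operator $H_0(L)\to H_1(L)$, which is multiplication by the degree. Hence $a=0$.

It follows that $e^*$ is injective. For a Steenrod operation $\theta$ of positive degree, $e^*(\theta U)=b\,\theta(t')$ is divisible by $(t')^2$, so $\theta U$ is a multiple of $t'U$. Therefore $\theta U$ restricts to zero in $H^*(Q_{hC_p})$. By the Cartan formula and Lemma~\ref{lem:sphere}, the action of $C_p\subset\bT$ on $Q$ is trivial.

As a $C_p$-equivariant map, $e$ now lies in $\pi_{-2}((\bS_p)^{hC_p})$, which vanishes by the Segal conjecture. So $\varepsilon$ has a $C_p$-equivariant section. This section generates $\pi_0L$, so it extends to a $C_p$-equivariant equivalence of modules $R_p\to L$.
\end{proof}

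\begin{lemma}\label{lem:descent}
Every twist $L$ of degree zero over $R_p$ is equivalent to $[p]^*L'$ for a twist $L'$ of degree zero over $R_p$.
\end{lemma}
\begin{proof}
Put $L'=L^{tC_p}$, with its action of $\bT/C_p\cong\bT$. By Lemma~\ref{lem:Cp} and the Segal conjecture, its underlying module is $(R_p)^{tC_p}\simeq R_p$. The map $\varepsilon^{tC_p}\colon L'\to(\bS_p)^{tC_p}\simeq\bS_p$ is equivariant for the trivial action on the target, and it identifies $L'\otimes_{R_p}\bS_p$ with $\bS_p$. So $L'$ is a twist.

We claim that $L^{hC_p}\to L'$ has an equivariant $R_p$-linear section. The fiber of this map is $L_{hC_p}$. The obstruction therefore lies in $\pi_{-1}(Z^{h(\bT/C_p)})$, where
\[ Z=Y_{hC_p},\qquad Y=\map_{R_p}([p]^*L',L). \]
The spectra $Y$ and $Z$ are connective, and their homotopy groups are finitely generated $\bZ_p$-modules. In particular they are $p$-complete. The Tate orbit lemma \cite[Lemma I.2.1]{NS18} says that $(Y_{hC_p})^{t(C_{p^2}/C_p)}=0$, since $Y$ is bounded below. By \cite[Lemma II.4.2]{NS18}, the $p$-completion of $Z^{t(\bT/C_p)}$ is obtained from this spectrum by taking homotopy fixed points for the circle, so it vanishes too. Thus $Z^{h(\bT/C_p)}$ is the $p$-completion of $\Sigma Z_{h(\bT/C_p)}$. It is connective, and the claim follows.

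The section is adjoint to a map $[p]^*L'\to L$. Use the trivialization of Lemma~\ref{lem:Cp} and map to $H\bZ_p$. We see that any lift to $\pi_0(L^{hC_p})$ of a generator of $\pi_0L'$ has nonzero image in $\widehat H^0(C_p;\pi_0L)=\pi_0L/p$. So $[p]^*L'\to L$ is an equivalence. Finally, $p\deg L'=\deg L=0$ implies $\deg L'=0$.
\end{proof}

\begin{theorem}\label{thm:actions}
Let $T$ be a functor from $\cA$ to spectra with $\bT$-action. Suppose that its underlying functor is equivalent to $\THH$ and that the action on $T(\bS)$ is trivial. Then $T\simeq[n]^*\THH$ for a unique integer $n$.
\end{theorem}
\begin{proof}
Uniqueness follows from the invariance of the degree. After tensoring with the inverse of $M_n$, it remains to show that a twist $L$ of degree zero over $R$ is trivial.

Let $b=\tau_{\geq2}\Sigma gl_1R$, so that $\pi_jb=\pi_{j-1}R$ for $j\geq2$. The corresponding spectrum for $R_p$ is $b_p$. Since $B\bT=\CP^\infty$ is simply connected, $L$ is classified by an element of $\widetilde b^{\,0}(\CP^\infty)$. The groups $\pi_jb$ are finite for $j>2$, so the groups $\widetilde b^{\,-1}(\CP^N)$ are finite. There is thus no $\lim^1$ term, and it suffices to show that $L$ is trivial on each $\CP^N$.

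The elements of degree zero in $\widetilde b^{\,0}(\CP^N)$ form a finite group. Its $p$-primary part is the group of elements of degree zero in $\widetilde b_p^{\,0}(\CP^N)$. The endomorphism $[p]^*$ acts on the $j$-th quotient of the skeletal filtration by $p^j$, for $1\leq j\leq N$. So it is nilpotent on this finite $p$-group. By Lemma~\ref{lem:descent}, the class of $L_p$ lies in the image of every power of this endomorphism, and it is therefore zero.
\end{proof}

\section{Cyclotomic structures}\label{sec:cyc}
In this section we pass from circle actions to cyclotomic structures. The sequence~\eqref{eq:NS} is only available for bounded below spectra, so we start by showing that nothing is lost on restricting to connective ring spectra.

\subsection{Existence of comparisons}
The following reduction makes no assumption on the cyclotomic structure of the source.

\begin{proposition}\label{prop:restrict}
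Let $P\colon\cA^k\to\Cyc$ be a functor whose underlying functor to spectra is equivalent to $\THH^{\boxtimes k}$. Let $P'$ be $\THH^{\boxtimes k}$ or $(\THH^{\triv})^{\boxtimes k}$. Then $\Nat_{\cyc}(P,P')$ is unchanged by restriction from all ring spectra to connective ones.
\end{proposition}
\begin{proof}
Since $\Cyc$ is a limit of copies of $\Sp^{\bT}_{\cF}$, the spectrum $\Nat_{\cyc}(P,P')$ is a limit of copies of $\Nat_{\bT}(P,P')$. The unit $E\cF_+$ of $\Sp^{\bT}_{\cF}$ is built from the cells $(\bT/C_r)_+$. So it suffices to prove the claim for $\Nat_C(P,P')$, where $C=C_r$.

We use isotropy separation in the following form; see for instance~\cite{AMR17}. For $H\leq C$, the functor $\Phi^H$ identifies the $C$-spectra whose geometric fixed points vanish at all other subgroups with the spectra with $C/H$-action. Write $j_H\colon\Sp^{B(C/H)}\to\Sp^C$ for the inverse. It preserves colimits, so it has an exact right adjoint $G_H$. Every $Y\in\Sp^C$ has a natural finite filtration with layers $j_H\Phi^HY$.

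Filtering $P$ in this way reduces the claim to the spectra
\[ \Nat_C(j_H\Phi^HP,P')\simeq\Nat(\Phi^HP,G_HP')^{h(C/H)}. \]
Because $P$ is cyclotomic, the underlying functor of $\Phi^HP$ is $\THH^{\boxtimes k}$. For both choices of $P'$, the functor $G_HP'$ is an exact functor of the $C$-spectrum $\THH^{\boxtimes k}$. So Proposition~\ref{prop:finite}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ have degree $n$. By Theorem~\ref{thm:actions}, its underlying functor with circle action is $[n]^*\THH$.

Suppose that a prime $p$ divides $n$. Then $[n]^*\THH=[p]^*[n/p]^*\THH$, and there is an equivariant map $[n/p]^*\THH\to([n]^*\THH)^{tC_p}$. Its underlying map is that of Corollary~\ref{cor:frob}(ii). Applying $\Nat(\THH,-)$ to the Frobenius of $T$ therefore gives an equivariant $R$-linear map
\[ M_n\longrightarrow(M_{n/p})_p. \]
On $\pi_0$ it is multiplication by some $u\in\bZ_p$, which we can compute by evaluating at $\bS$. The Frobenius of $T(\bS)\simeq\bS$ is a $p$-adic equivalence, so $u$ is a unit. Hence the two twists have the same degree, that is, $n=n/p$. This proves that $n\in\{1,-1,0\}$.

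Reversing the order of the factors in the cyclic bar construction identifies $\THH(A^{\op})$ with $[-1]^*\THH(A)$. So precomposition with $A\mapsto A^{\op}$ takes models to models and negates the degree. We may thus assume $n\in\{0,1\}$. Put $T_1=\THH$ and $T_0=\THH^{\triv}$.

Choose a $\bT$-equivariant equivalence $f\colon T\to T_n$. After tensoring with an equivariant automorphism of $\bS$, we can assume that its value at $\bS$ underlies the cyclotomic equivalence given by the units. Now restrict to connective ring spectra. By Corollary~\ref{cor:frob} and Theorem~\ref{thm:end},
\[ \Nat(T,T_n^{tC_p})^{h\bT}\simeq\map(B\bT_+,R_p). \]
Evaluation at $\bS$ is induced by the augmentation $R_p\to\bS_p$. Its fiber is $\Sigma\map(B\bT_+,\bS_p)$, which has trivial $\pi_0$ by Lemma~\ref{lem:conn}. So evaluation at $\bS$ is injective on $\pi_0$.

The class $\alpha_p(f)-\beta_p(f)$ vanishes at $\bS$ by our choice of $f$, so it vanishes. By~\eqref{eq:NS}, the map $f$ lifts to a cyclotomic transformation on connective ring spectra. By Proposition~\ref{prop:restrict}, this extends to a cyclotomic transformation $g\colon T\to T_n$ on $\cA$. It is an equivalence at $\bS$, hence everywhere by Theorem~\ref{thm:end}. Its value at $\bS$ is an automorphism of the cyclotomic sphere, and tensoring with the inverse of that automorphism makes $g$ unital.
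\end{proof}

\subsection{The space of comparisons}
Since $\bS$ is initial in $\cA$, the unit of a model $T$ is the same thing as a transformation from the constant functor $\bS$ to $T$. Let $\overline T$ be its cofiber. We use that the fiber of $E\to\prod_pE_p$ is $\map(H\bQ,E)$ for every spectrum $E$.

\begin{proposition}\label{prop:rational}
Let $1\leq j\leq k$, and put
\[ P=\overline{\THH}{}^{\boxtimes j}\boxtimes\THH^{\boxtimes(k-j)},\qquad I=\map\bigl(B\bT_+,\overline R^{\otimes j}\otimes R^{\otimes(k-j)}\bigr). \]
Then $\Nat_{\cyc}(P,\THH^{\boxtimes k})$ is rational, and its forgetful map to $\Nat(P,\THH^{\boxtimes k})^{h\bT}\simeq I$ identifies it with $\map(H\bQ,I)$.
\end{proposition}
\begin{proof}
The functor $P$ is the total cofiber of a cube. Its vertices are obtained from $\THH^{\boxtimes k}$ by replacing some of the first $j$ factors with the constant functor $\bS$. Mapping out of a constant factor amounts to evaluating that variable at $\bS$. So our earlier results, for at most $k$ variables, apply at each vertex.

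By Proposition~\ref{prop:restrict} we may restrict to connective ring spectra and use~\eqref{eq:NS}. By Theorem~\ref{thm:end}, its middle term is $I$, a direct summand of $\map(B\bT_+,R^{\otimes k})$. By Corollary~\ref{cor:frob}, the map $\alpha_p$ is a $p$-completion $I\to I_p$. We claim that $\beta_p$ is divisible by $p$.

Since $\bT$ is abelian, it acts by equivariant maps on every spectrum $Y$ with $\bT$-action, naturally in $Y$. Let $d_Y\in\pi_1(\map(Y,Y)^{h\bT})$ be the resulting image of $d$. Applying $(-)^{tC_p}$ to this action gives the corresponding action on $Y^{tC_p}$, pulled back along the degree $p$ map $\bT\to\bT/C_p$. Hence $(d_Y)^{tC_p}=p\,d_{Y^{tC_p}}$. All of this applies equally to diagrams. Taking $Y=\THH$ and using naturality, we get
\[ d^{tC_p}\circ\varphi_p=p\,\varphi_p\circ d\quad\text{in}\quad\pi_1\bigl(\Nat(\THH,\THH^{tC_p})^{h\bT}\bigr). \]
For $J\subseteq\{1,\dots,k\}$, let $d_J$ be the external product of $d$ in the variables of $J$ and the identity in the others. The Frobenius of a tensor product is the tensor product of the Frobenius maps followed by the lax monoidal structure map of $(-)^{tC_p}$. Therefore
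\begin{equation}\label{eq:beta}
\beta_p(d_J)=p^{|J|}\alpha_p(d_J).
\end{equation}

The ring $D=\map(B\bT_+,\bS)$ of equivariant endomorphisms of $\bS$ acts on $\THH^{\boxtimes k}$ by tensoring. By functoriality it acts on $(\THH^{\boxtimes k})^{tC_p}$, and $\beta_p$ is $D$-linear for the induced actions on $I$ and $I_p$. The $D$-module $I$ is free on the classes $d_J$ with $J\supseteq\{1,\dots,j\}$. As $I_p$ is a direct summand of $\map(B\bT_+,R^{\otimes k})_p$, equation~\eqref{eq:beta} holds in $\pi_*I_p$ for these $J$. They are all nonempty, so $\beta_p$ is divisible by $p$, as claimed.

Every map $I\to I_p$ factors through $\alpha_p$. So $\alpha_p-\beta_p\simeq(1-p\gamma_p)\circ\alpha_p$ for some endomorphism $\gamma_p$ of $I_p$. The map $1-p\gamma_p$ is an equivalence because $I_p$ is $p$-complete. Hence the fiber in~\eqref{eq:NS} is that of the completion map $I\to\prod_pI_p$.
\end{proof}

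\begin{proof}[Proof of Theorem~\ref{thm:ambiguity}]
By Theorem~\ref{thm:main}, and after precomposing with $A\mapsto A^{\op}$ if necessary, we can assume $T=T'=\THH$. Every unital transformation is an equivalence, by Theorem~\ref{thm:end}. The space of these is the fiber of
\[ \Omega^\infty\Nat_{\cyc}(\THH,\THH)\longrightarrow\Omega^\infty\Nat_{\cyc}(\bS,\THH) \]
over the unit. It contains the identity, so it is equivalent to $\Omega^\infty\Nat_{\cyc}(\overline{\THH},\THH)$. We have $\map(H\bQ,\bS)\simeq\Sigma^{-1}H(\widehat{\bZ}/\bZ)$. Proposition~\ref{prop:rational} for $j=k=1$ therefore gives
\[ \Nat_{\cyc}(\overline{\THH},\THH)\simeq\map\bigl(B\bT_+,H(\widehat{\bZ}/\bZ)\bigr). \]
The underlying space of this spectrum is the discrete set $\widehat{\bZ}/\bZ$, which proves (i).

For (ii), it is equivalent to consider unital transformations from $\THH$ to its $p$-completion. The spectrum $\Nat_{\cyc}(\overline{\THH},\THH_p)$ is the $p$-completion of a rational spectrum, so it is zero. Hence the unit extends over $\THH$ in an essentially unique way.
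\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TC}]
The equivalences come from Theorem~\ref{thm:main}. Both versions of $\TC$ are exact, so after $p$-completion they factor through the $p$-completion of cyclotomic spectra. Now apply Theorem~\ref{thm:ambiguity}(ii).
\end{proof}

\section{Multiplicative structures}\label{sec:mult}
It remains to prove Theorem~\ref{thm:mult}. We first give a general criterion for unital maps between commutative algebras to be multiplicative. We write $\Sym^jX=(X^{\otimes j})_{h\Sigma_j}$.

\begin{lemma}\label{lem:calg}
Let $\cD$ be a presentably symmetric monoidal stable $\infty$-category, and let $B,C\in\CAlg(\cD)$. Let $\overline B$ be the cofiber of the unit $\mathbf 1\to B$. Suppose that
\[ \map(\Sym^j\overline B\otimes B^{\otimes i},C)=0\qquad\text{for all $j\geq2$ and $i\geq0$.} \]
Then the forgetful map $\Map_{\CAlg(\cD)}(B,C)\to\Map_{\cD_{\mathbf 1/}}(B,C)$ is an equivalence.
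\end{lemma}
\begin{proof}
Let $\mathbb P$ be left adjoint to the forgetful functor $\CAlg(\cD)\to\cD_{\mathbf 1/}$. We must show that the counit $\epsilon\colon\mathbb PB\to B$ induces an equivalence on algebra maps to $C$.

Filter $B$ with $\mathbf 1$ in filtration zero and $B$ in filtration one, and apply $\mathbb P$ in filtered objects. The colimit and the associated graded are symmetric monoidal left adjoints. So $\mathbb PB$ acquires an exhaustive filtration that begins with $\mathbf 1\to B$ and has $j$-th layer $\Sym^j\overline B$. Since $\epsilon$ is a retraction of $B\to\mathbb PB$, we get $\mathbb PB\simeq B\oplus K$. Here $K$ is the fiber of $\epsilon$, and it is built from the $\Sym^j\overline B$ with $j\geq2$.

The localizing subcategory generated by the tensor powers of $B$ contains $K$ and is closed under tensor products. By hypothesis, $\map(K\otimes Z,C)=0$ for every $Z$ in it. Therefore every tensor power of $\epsilon$ induces an equivalence on $\map(-,C)$. The same follows for the maps obtained from $\epsilon$ by iterating the free commutative algebra monad, since these are colimits of tensor powers of $\epsilon$. The monadic bar resolutions of $\mathbb PB$ and $B$ now give the result.
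\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
The underlying spectrum of the commutative algebra $T(\bS)$ is equivalent to $\bS$. The unit of a ring with additive group $\bZ$ is a generator, so $\bS\to T(\bS)$ is an equivalence. Thus $T$ is a model.

As spectra, $\THH(A_1\otimes\dots\otimes A_k)$ is naturally equivalent to $\THH(A_1)\otimes\dots\otimes\THH(A_k)$. So the structure map $T^{\boxtimes k}\to T\circ\otimes$ may be regarded as an endomorphism of $\THH^{\boxtimes k}$. It is an equivalence at $(\bS,\dots,\bS)$, hence everywhere by Theorem~\ref{thm:end}. So $T$ is symmetric monoidal. The same applies to $T'$.

Now let $T$ and $T'$ have the same nonzero degree, which we may assume to be one. Let $\cA_0\subset\cA$ be the small symmetric monoidal subcategory of ring spectra with countable homotopy groups. It contains the compact objects, so restriction to $\cA_0$ does not change the spectra $\Nat_{\cyc}(T^{\boxtimes k},T'\circ\otimes)$. It therefore does not change the space of monoidal transformations, which is a limit of the underlying spaces of these spectra.

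Give $\cD=\mathrm{Fun}(\cA_0,\Cyc)$ the Day convolution product $\circledast$. Its commutative algebras are the lax symmetric monoidal functors~\cite{Gla16}, and its unit is the constant functor $\bS$. We verify the hypothesis of Lemma~\ref{lem:calg} for $B=T$ and $C=T'$.

Let $j\geq2$ and $k=i+j$. Choose unital equivalences $T\simeq\THH\simeq T'$ by Theorem~\ref{thm:main}. The universal property of Day convolution, the equivalence $(T')^{\boxtimes k}\simeq T'\circ\otimes$ and Proposition~\ref{prop:rational} give $\Sigma_j$-equivariant equivalences
\begin{align*}
\map_{\cD}\bigl(\overline T^{\circledast j}\circledast T^{\circledast i},T'\bigr)
&\simeq\Nat_{\cyc}\bigl(\overline T^{\boxtimes j}\boxtimes T^{\boxtimes i},(T')^{\boxtimes k}\bigr)\\
&\simeq\map\bigl(H\bQ\otimes B\bT_+,\overline R^{\otimes j}\otimes R^{\otimes i}\bigr).
\end{align*}
In the last term $\Sigma_j$ permutes the factors of $\overline R^{\otimes j}\simeq S^j$. This is because the equivalence of Theorem~\ref{thm:end} is given by external products. The homotopy groups of the last term are rational vector spaces on which a transposition acts by $-1$. So its homotopy $\Sigma_j$-fixed points vanish, which is the required hypothesis.

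By Lemma~\ref{lem:calg}, the forgetful map from monoidal to unital transformations is an equivalence. Its target is nonempty and consists of equivalences, so $T\simeq T'$ as symmetric monoidal functors.
\end{proof}

\begin{thebibliography}{DMPSW19}
\bibitem[AGM85]{AGM85} J.~F. Adams, J.~H. Gunawardena, and H.~Miller, \emph{The Segal conjecture for elementary abelian $p$-groups}, Topology \textbf{24} (1985), 435--460.
\bibitem[ABG$^+$18]{ABG18} V.~Angeltveit, A.~J. Blumberg, T.~Gerhardt, M.~A. Hill, T.~Lawson, and M.~A. Mandell, \emph{Topological cyclic homology via the norm}, Doc. Math. \textbf{23} (2018); arXiv:1401.5001.
\bibitem[AMR17]{AMR17} D.~Ayala, A.~Mazel-Gee, and N.~Rozenblyum, \emph{A naive approach to genuine $G$-spectra and cyclotomic spectra}, arXiv:1710.06416.
\bibitem[BG16]{BG16} C.~Barwick and S.~Glasman, \emph{Cyclonic spectra, cyclotomic spectra, and a conjecture of Kaledin}, arXiv:1602.02163.
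\bibitem[BM15]{BM15} A.~J. Blumberg and M.~A. Mandell, \emph{The homotopy theory of cyclotomic spectra}, Geom. Topol. \textbf{19} (2015), 3105--3147.
\bibitem[BHM93]{BHM93} M.~B\"okstedt, W.~C. Hsiang, and I.~Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. \textbf{111} (1993), 465--539.
\bibitem[Car84]{Car84} G.~Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. \textbf{120} (1984), 189--224.
\bibitem[DMPSW19]{DMPSW} E.~Dotto, C.~Malkiewich, I.~Patchkoria, S.~Sagave, and C.~Woo, \emph{Comparing cyclotomic structures on different models for topological Hochschild homology}, J. Topol. \textbf{12} (2019); arXiv:1707.07862.
\bibitem[Gla16]{Gla16} S.~Glasman, \emph{Day convolution for $\infty$-categories}, Math. Res. Lett. \textbf{23} (2016), 1369--1385.
\bibitem[Goo03]{Goo03} T.~G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.
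\bibitem[HM97]{HM97} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology \textbf{36} (1997), 29--101.
\bibitem[HHR16]{HHR} M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. \textbf{184} (2016), 1--262.
\bibitem[LDMA80]{LDMA80} W.~H. Lin, D.~M. Davis, M.~E. Mahowald, and J.~F. Adams, \emph{Calculation of Lin's Ext groups}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 459--469.
\bibitem[Mal17]{Mal17} C.~Malkiewich, \emph{Cyclotomic structure in the topological Hochschild homology of $DX$}, Algebr. Geom. Topol. \textbf{17} (2017); arXiv:1505.06778.
\bibitem[NS18]{NS18} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.
\bibitem[PS16]{PS16} I.~Patchkoria and S.~Sagave, \emph{Topological Hochschild homology and the cyclic bar construction in symmetric spectra}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4099--4106.
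\bibitem[Pir88]{Pir88} T.~Pirashvili, \emph{Higher additivizations}, Trudy Tbiliss. Mat. Inst. Razmadze \textbf{91} (1988), 44--54.
\bibitem[Ram25]{Ram25} M.~Ramzi, \emph{On endomorphisms of topological Hochschild homology}, arXiv:2503.04438.
\bibitem[Shi00]{Shi00} B.~Shipley, \emph{Symmetric spectra and topological Hochschild homology}, $K$-Theory \textbf{19} (2000), 155--183.
\bibitem[Wah16]{Wah16} N.~Wahl, \emph{Universal operations in Hochschild homology}, J. Reine Angew. Math. \textbf{720} (2016); arXiv:1212.6498.
\end{thebibliography}
\end{document}
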